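\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\half}{\tfrac12}

\title[The skein module of a twist knot exterior]{A short computation of the Kauffman bracket skein module of a twist knot exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Twist knot, skein module, Kauffman bracket, handle slide}

\begin{document}

\begin{abstract}
Bullock and Lo Faro showed that the Kauffman bracket skein module of the exterior of the $q$-twist knot is free over $\bZ[t^{\pm1}]$, with a basis of cables $x^ly^m$, $m\le q$. We give a short proof. When handle slides are recorded by arcs that end on the knot, they say that certain doubly indexed sequences depend only on the sum of their indices. A three-term recurrence reduces this condition to one equation for each sequence.
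\end{abstract}

\maketitle

\section{Introduction}

The Kauffman bracket skein module carries the Jones polynomial from $S^3$ to other 3-manifolds \cite{P}, and it deforms the ring of $SL_2(\bC)$-characters of the fundamental group \cite{B2,PS}. For a knot exterior it is the setting of the noncommutative $A$-polynomial \cite{FGL}, where calculations depend on having an explicit basis. The first such bases for hyperbolic knots were found by Bullock and Lo Faro \cite{BL}, who treated twist knots.

Like the earlier work on lens spaces \cite{HP} and torus knots \cite{B1}, their proof attaches a 2-handle to a handlebody. The resulting relations are indexed by a relative skein module. They show that this module is generated by four families of arcs, and then remove the redundant relations by a series of diagram computations. L\^e \cite{L} extended the theorem to all two-bridge knots, and L\^e and Tran \cite{LT} to two-bridge links. Theirs is the simplest earlier argument that we know. It keeps the lemma on four generators, draws the attaching curve in a normal form, discards redundant relations by means of a rotational symmetry, and reads leading terms from braid closures. The same lemma is still the starting point of recent work \cite{BLP}.

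What is new here is the position of the endpoints of the relative links: we put one on each strand of the twist region. A crossingless arc then joins two different boundary circles of a pair of pants, so it is unique up to Dehn twists, and the lemma on four generators is not needed. A handle slide simply trades a twist at one end of the arc for a twist at the other. All the syzygies follow from one recurrence, with no appeal to symmetry, and only four simple closed curves have to be identified. We treat twist knots only, and do not recover L\^e's more general theorem.

The plan of adding a handle and eliminating powers of $y$ is taken from \cite{BL}. So is the idea of Lemma~\ref{degree}, whose product formulas are standard \cite{BP,GN}. Crossingless relative diagrams go back to Przytycki \cite[Theorem 3.9]{P}, and recurrences for a strand winding round a hole are familiar; see for instance \cite{BKSW}. The only results we quote are the two general facts stated in the next section.

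\section{The theorem}

Let $R=\bZ[t^{\pm1}]$ and let $M$ be an oriented 3-manifold. A framed link is a link with a nowhere zero normal vector field. The skein module $K(M)$ is generated over $R$ by the isotopy classes of unoriented framed links in $M$, including the empty link $1$, subject to the Kauffman relations
\[
L_\times=tL_0+t^{-1}L_\infty,\qquad L\sqcup\bigcirc=-(t^2+t^{-2})L .
\]
Here $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L_\times$. A change of framing multiplies a link by a power of $-t^3$. By a \emph{unit} we always mean an element $\pm t^k$.

For $q\ge0$, the $q$-twist knot is the alternating knot obtained by closing a row of $q$ half twists with a clasp. Thus $q=1$ gives the trefoil and $q=2$ the figure-eight knot. Either handedness is allowed. Let $M_q$ be its exterior, let $x$ be a meridian, and let $y$ be a circle around the two strands of the twist region. Both are $0$-framed, and $x^ly^m$ is the link made of $l$ parallel copies of $x$ and $m$ parallel copies of $y$.

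\begin{thm}[Bullock and Lo Faro]\label{main}
$K(M_q)$ is a free $R$-module with basis $\{x^ly^m \mid l\ge0,\ 0\le m\le q\}$.
\end{thm}

We use the following facts \cite[Theorem 3.1 and Proposition 2.2]{P}.

\begin{itemize}
\item[(A)] If $F$ is an oriented surface and $I=[0,1]$, then $K(F\times I)$ is free on the isotopy classes of diagrams in $F$ with no crossings and no trivial circles.
\item[(B)] If $M'$ is obtained from $M$ by attaching a 2-handle, then $K(M)\to K(M')$ is onto. Its kernel is spanned by the differences of links that are related by passing one strand once through the cocore of the handle.
\end{itemize}

Fact (B) is general position. The cocore is an arc, so links and skein relations can be taken to miss it, and an isotopy crosses it finitely often.

\section{Initial presentation}

Let $D\subset\bC$ be the unit disk and let $B=D\times I$ be a ball around the twist region. Use coordinates that follow the twisting, so that the knot meets $B$ in the vertical segments $\{\pm\half\}\times I$. Remove small round holes about $-\half$ and $\half$ from $D$ to get a pair of pants $P$. Then $H=M_q\cap B=P\times I$. Its boundary consists of two vertical \emph{tubes} and the four-holed sphere $S=H\cap\partial B$. We call the boundary circles of $S$ the top and bottom \emph{rims}, and we frame curves in $S$ by the normal to $S$.

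Let $x$, $z$ and $y$ be curves in $P$ parallel to the first hole, the second hole and $\partial D$. By (A), $K(H)=R[x,y,z]$. In $M_q$ both $x$ and $z$ are meridians, so adding either to a link has the same effect. Hence $K(H)\to K(M_q)$ factors through an $R[x]$-linear map
\[
W=K(H)/(x-z)=R[x,y]\longrightarrow K(M_q).
\]
Its kernel $N$ is an $R[x]$-submodule of $W$.

One family of curves will describe everything we need. Let a diameter of $D$ descend through $B$, turning steadily from angle $a\pi$ at the top to angle $b\pi$ at the bottom. It sweeps out a twisted rectangle, whose boundary we call $\Gamma(a,b)$. Note that $\Gamma(a+1,b+1)=\Gamma(a,b)$. For $n\in\bZ$ put
\[
\gamma_n=\Gamma(\half,\,n+\half)\subset S .
\]

Outside $B$ the knot is a clasp, one arc of which joins the two top ends. Push this arc onto $\partial B$. It runs outward from both top ends, descends the side of $B$, and passes between the two bottom ends. On the way down the clasp contributes a quarter turn and each twist a half turn, all in the same direction because the diagram is alternating. Measuring angles in that direction, we obtain the arc $u\subset S$ given by
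\[
u=\Gamma(0,\,q+\half)\ \text{ with the segment between its outermost points on the top rims removed.}
\]
Call the ends of $u$, which are these two points, $p_1$ and $p_2$. (As a check, the geometric intersection number of $u$ and $\gamma_0$ is $2q+1$, the determinant of the knot.)

A regular neighborhood in $S$ of $u$ and the top rims is a pair of pants $Q$. Its third boundary circle bounds a disk outside $B$ that separates the two arcs of the clasp. So $M_q$ is $H$ with a 2-handle attached along that circle, up to collars.

A \emph{tangle} $L$ will mean a framed link in $H$ together with a disjoint framed arc from $p_1$ to $p_2$, whose framing agrees with that of $u$ at its ends. Its \emph{closure} is $\widehat L=L\cup u$. We draw tangles as blackboard framed diagrams in $P$, with the understanding that each end runs up its tube to the rim in a fixed way. Let $\tau_1$ and $\tau_2$ be Dehn twists of $P$ about the two holes, \emph{of the same handedness}. They act on $H=P\times I$, and hence on tangles.

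\begin{lem}\label{slide}
For every tangle $L$, the closures of $\tau_1L$ and $\tau_2L$ are isotopic in $M_q$. The differences $\widehat{\tau_1L}-\widehat{\tau_2L}$ span the kernel of $K(H)\to K(M_q)$.
\end{lem}

\begin{proof}
We apply (B). One face of the 2-handle caps off $Q$ to an annulus $A\subset\partial M_q$, which is spanned by $u$ and contains an endpoint $e$ of the cocore. Given a strand about to pass through the cocore, draw it along the cocore until it lies flat in $A$ beside $e$. Then stretch it within $A-e$ until it coincides with $u$. The rest of the link is now a tangle $L$, and any tangle can occur.

The pass replaces $u$ by an arc $u'$ obtained by pushing $u$ across $e$. The same arc results from dragging $e$ once round the core of $A$, since that loop crosses $u$ once. Dragging a point round a simple loop is the product of opposite Dehn twists on the two sides of the loop. Here the two sides are parallel to the top rims, so $u'=(\tau_1\tau_2^{-1})^{\pm1}u$.

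Each $\tau_k$ is isotopic to the identity of $H$, by rotating a tube. Therefore $L\cup u'$ is isotopic in $H$ to the closure of $(\tau_1^{-1}\tau_2)^{\pm1}L$. Replacing $L$ by $\tau_1L$ or $\tau_2L$, according to the sign, gives the lemma.
\end{proof}

Four arcs in $P$ are obtained from the straight segment $p_1p_2$ by detouring halfway round each hole, on one side or the other (Figure~\ref{arcs}). Changing the side at the $k$th hole applies $\tau_k^{\pm1}$. So we can choose one of the four, $\eta$, such that they are the arcs
\[
\eta_{ij}=\tau_1^i\tau_2^j\,\eta
\]
with $i,j\in\{0,1\}$. Because the twists have the same handedness, $\eta_{00}$ and $\eta_{11}$ are the two that pass the holes on opposite sides. For all $i,j\in\bZ$ and $m\ge0$, let
\[
f_m(i,j)\in W\quad\text{be the closure of the tangle }\eta_{ij}\cup y^m .
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \X/\ya/\yb/\lab in {0/-1/1/00, 3/1/1/10, 6/-1/-1/01, 9/1/-1/11}{
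\begin{scope}[shift={(\X,0)}]
\draw (0,0) circle (1.2);
\filldraw[fill=gray!30] (-0.5,0) circle (0.14);
\filldraw[fill=gray!30] (0.5,0) circle (0.14);
\draw[thick,dashed] (-1.2,0)--(-0.64,0);
\draw[thick,dashed] (1.2,0)--(0.64,0);
\draw[thick] (-0.64,0) .. controls (-0.75,{0.45*\ya}) and (-0.25,{0.45*\ya}) .. (-0.2,0)
 -- (0.2,0) .. controls (0.25,{0.45*\yb}) and (0.75,{0.45*\yb}) .. (0.64,0);
\fill (-0.64,0) circle (0.04);
\fill (0.64,0) circle (0.04);
\node at (0,-1.55) {$\eta_{\lab}$};
\end{scope}}
\end{tikzpicture}
\caption{The four arcs, for one choice of handedness. The part of $u$ in the top face is dashed.}
\label{arcs}
\end{figure}

\begin{proposition}\label{presentation}
$K(M_q)=W/N$, and $N$ is spanned over $R$ by the elements
\[
f_m(i+1,j)-f_m(i,j+1),\qquad i,j\in\bZ,\quad m\ge0 .
\]
\end{proposition}

\begin{proof}
The map $W\to K(M_q)$ is onto by (B). The difference in Lemma~\ref{slide} respects skein relations in $L$, so we may take $L$ to be a diagram with no crossings and no trivial circles. An embedded arc joining two given boundary circles of a pair of pants is unique up to isotopy and twists about those circles. So the arc of $L$ is some $\eta_{ij}$. Its complement in $P$ is an annulus with core $y$, and hence $L=\eta_{ij}\cup y^m$.
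\end{proof}

\section{Sufficient relations}

We now show that the relations
\[
\rho_m=f_m(1,1)-f_m(2,0)\in N
\]
eliminate the powers of $y$ beyond $y^q$. Degree will mean degree in $y$. As in \cite{BL}, we write $\sigma\sim y^d$ if $\sigma\in W$ is a unit times $y^d$ plus terms of lower degree.

\begin{lem}\label{recurrence}
For a suitable choice of the common handedness of $\tau_1$ and $\tau_2$,
\begin{equation}\label{rec}
\begin{aligned}
x\,f_m(i,j)&=t\,f_m(i+1,j)+t^{-1}f_m(i-1,j),\\
x\,f_m(i,j)&=t\,f_m(i,j+1)+t^{-1}f_m(i,j-1).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Place $x$ tightly round the bottom of the first tube. In the diagram it passes once under the end of $\eta_{ij}$, and the two smoothings are $\eta_{i\pm1,j}$. Choose the handedness so that the coefficient $t$ goes with $\eta_{i+1,j}$. The picture at the second tube is the same, with $z$ in place of $x$, and $z=x$ in $W$.
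\end{proof}

A curve in $S$ acts $R[x]$-linearly on $W$, by adding a copy of itself just outside a given link. Every rim acts as multiplication by $x$, and the waist $\partial D\times\{\half\}$ acts as multiplication by $y$. Thus $\gamma_ny^m$ is the link with $y^m$ inside $H$ and $\gamma_n$ on its boundary.

\begin{lem}\label{four}
The elements $f_m(1,0)$ and $f_m(0,1)$ are equal, and are a unit times $xy^m$. The elements $f_m(0,0)$ and $f_m(1,1)$ are, in some order, unit multiples of $\gamma_qy^m$ and $\gamma_{q+1}y^m$.
\end{lem}

\begin{proof}
Let $i,j\in\{0,1\}$ and lift $\eta_{ij}$ into the top face. This does not disturb $y^m$. It turns $\eta_{ij}\cup u$ into a simple closed curve in $S$, namely $\Gamma(0,q+\half)$ with a detour round each top hole. Giving this curve the framing of $S$ costs only a unit.

If the detours are on opposite sides, we can straighten them by turning the top diameter. This gives $\Gamma(\half,q+\half)=\gamma_q$ for one of the two arcs and $\Gamma(-\half,q+\half)=\gamma_{q+1}$ for the other.

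If the detours are on the same side, the curve separates one bottom hole from the other three holes. It is then parallel to a rim, and we get a unit times $xy^m$. The framed knots $\eta_{10}\cup u$ and $\eta_{01}\cup u$ are isotopic in $M_q\subset S^3$ by Lemma~\ref{slide}. They therefore have the same framing number, and the two units agree.
\end{proof}

\begin{lem}\label{degree}
For $n\in\bZ$ and $m\ge0$, the degree of $\gamma_ny^m$ is at most $|n|+m$. If $n\ge1$, then $\gamma_ny^m\sim y^{n+m}$.
\end{lem}

\begin{proof}
The waist crosses $\gamma_n$ twice. Smoothing both crossings the same way adds or removes a half turn, and each mixed smoothing is parallel to a top rim and a bottom rim. So, as operators on $W$,
\begin{align}
y\gamma_n&=s\,\gamma_{n+1}+s^{-1}\gamma_{n-1}+2x^2,\label{outside}\\
\gamma_ny&=s^{-1}\gamma_{n+1}+s\,\gamma_{n-1}+2x^2,\label{inside}
\end{align}
where $s=t^{\pm2}$.

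First let $m=0$. The curve $\gamma_0$ bounds a disk in $H$, so $\gamma_0\cdot1\in R$. The curve $\gamma_1$ is isotopic in $S$ to $\Gamma(\frac34,\frac54)$, which projects to a figure eight in $P$ with one lobe round each hole. Its two smoothings are $y$ and $xz$, so $\gamma_1\cdot1\sim y$. Now apply \eqref{outside} to $1$. Solving for $\gamma_{n+1}\cdot1$ when $n\ge1$, and for $\gamma_{n-1}\cdot1$ when $n\le0$, proves the case $m=0$ by induction on $|n|$.

To pass from $m$ to $m+1$, apply \eqref{inside} to $y^m$. Each term on the right has degree at most $|n|+m+1$. If $n\ge1$, only the first attains this degree, and its leading coefficient is a unit.
\end{proof}

\begin{proposition}\label{free}
The quotient $W/\sum_m R[x]\rho_m$ is free over $R[x]$ with basis $1,y,\dots,y^q$.
\end{proposition}

\begin{proof}
By the first line of \eqref{rec} at $(i,j)=(1,0)$,
\[
t\rho_m=t\,f_m(1,1)+t^{-1}f_m(0,0)-x\,f_m(1,0).
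\]
By Lemma~\ref{four}, this is a combination of $\gamma_{q+1}y^m$, $\gamma_qy^m$ and $x^2y^m$ with unit coefficients. Lemma~\ref{degree} gives $\rho_m\sim y^{q+1+m}$. Hence the sequence $1,y,\dots,y^q,\rho_0,\rho_1,\dots$ is obtained from the powers of $y$ by a triangular matrix with units on the diagonal, and is an $R[x]$-basis of $W$.
\end{proof}

\section{Syzygies}

It remains to see that there are no further relations.

\begin{lem}\label{syzygy}
$N=\sum_m R[x]\rho_m$.
\end{lem}

\begin{proof}
The right side lies in $N$, because $N$ is an $R[x]$-submodule containing every $\rho_m$. For the converse, fix $m$ and put
\[
g(i,j)=f_m(i,j)-f_m(i+j,0).
\]
Both terms satisfy both recurrences \eqref{rec}, so $g$ does too. Its values on the unit square are
\[
g(0,0)=g(1,0)=g(0,1)=0,\qquad g(1,1)=\rho_m,
\]
where $g(0,1)=0$ by Lemma~\ref{four}. The recurrences can be run in either direction, since $t$ is a unit. The first shows that $g(i,0)$ and $g(i,1)$ lie in $R[x]\rho_m$ for all $i$, and the second then shows that every $g(i,j)$ does. Therefore
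\[
f_m(i+1,j)-f_m(i,j+1)=g(i+1,j)-g(i,j+1)\in R[x]\rho_m ,
\]
and these elements span $N$ by Proposition~\ref{presentation}.
\end{proof}

By Lemma~\ref{syzygy} and Proposition~\ref{free}, $K(M_q)=W/N$ is free over $R[x]$ on $1,y,\dots,y^q$. This proves Theorem~\ref{main}.

\end{document}
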